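\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}
\usepackage[a4paper, total={6in, 8.6in}]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\sF}{{\mathsf F}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\GL}{{\mathrm{GL}}}
\newcommand{\gr}{{\rm gr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pdeg}{\operatorname{pdeg}}
\newcommand{\PV}{\text{-}{\sf PVHS}}
\newcommand{\db}{\bar\partial}
\newcommand{\Mc}{M^{\rm c}}

\begin{document}

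\title{A non-abelian Fixed Part Theorem without integrality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Esnault and Kerz showed that an integral variation of Hodge structure on a fibre of an algebraic family extends to the neighbouring fibres exactly when its monodromy orbit is finite. We treat arbitrary polarized complex variations, in good families of quasi-projective manifolds. Such a variation extends if and only if its local system lies in the support of a monodromy invariant probability measure on the character variety.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Deligne's Fixed Part Theorem has a form in which no lattice appears. Consider a smooth projective family $X\to S$ over a quasi-projective manifold and a real cohomology class of type $(i,i)$ on a fibre $X_s$. The class keeps its type under parallel transport if and only if it lies in the support of a $\pi_1(S,s)$-invariant probability measure on $H^{2i}(X_s,\R)$. For an integral class this means that the orbit is finite.

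Esnault and Kerz \cite[Thm.~1.1]{EK24} proved the non-abelian counterpart of the integral statement, with a polarized variation of Hodge structure in place of the class. Their criterion fails once the local system is not defined over $\Z$. A unitary local system is a variation of Hodge structure for every complex structure, and its orbit can be infinite even when it is defined over $\Q$. The representations of Deroin--Tholozan \cite{DT19} give non-unitary examples. In this note we prove the non-abelian counterpart of the real statement.

\smallskip

We fix some notation. For $K\in\{\Q,\R,\C\}$, a $K\PV$ is a polarized variation of $K$-Hodge structure $(\LL,\sF,Q)$, with the conventions of \cite[Sec.~5.1]{EK24}. A morphism $f\colon X\to S$ is {\it good} if $X=\overline X\setminus D$, where $\overline X\to S$ is smooth projective with connected fibres and $D$ is a relative normal crossings divisor. Throughout, $S$ is a connected quasi-projective manifold, $s\in S$ and $\Gamma=\pi_1(S,s)$.

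Let $M(X_s)$ be the set of isomorphism classes of semisimple complex local systems of a given rank $r$ on $X_s$ whose local monodromies at infinity have all their eigenvalues on the unit circle. It is a closed subset of the character variety, and we give it the euclidean topology. The group $\Gamma$ acts on it. Every $K\PV$ of rank $r$ on $X_s$ defines a point of $M(X_s)$.

The following theorem is our main result. It is proved in Section~\ref{sec:proof}.

\begin{thm}\label{thm:main}
Let $f\colon X\to S$ be a good algebraic morphism and let $(\LL_s,\sF_s,Q_s)$ be any $K\PV$ on $X_s$. The following are equivalent:
\begin{itemize}
\item[1)] $[\LL_s]$ lies in the support of a $\Gamma$-invariant Borel probability measure on $M(X_s)$;
\item[2)] every member of the orbit $\Gamma\cdot[\LL_s]$ underlies a $\C\PV$ on $X_s$;
\item[3)] for every holomorphic map $(U,u)\to(S,s)$ from a contractible complex manifold, $(\LL_s,\sF_s,Q_s)$ extends to a $K\PV$ on $X_U=X\times_SU$;
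\item[4)] there is such an extension for one contractible open neighbourhood $U\subset S$ of $s$;
\item[5)] $\sF_s$ extends to the formal isomonodromic deformation of the parabolic Deligne extension.
\end{itemize}
If these conditions hold, the orbit $\Gamma\cdot[\LL_s]$ is relatively compact.
\end{thm}

Condition 5) means the following. Extend $\LL_s$ over a contractible neighbourhood of $s$. For $\alpha\in\R$ let $\sE^\alpha$ be the Deligne extension whose residues have eigenvalues in $[\alpha,\alpha+1)$, and let $\hat\sE^\alpha$ be its completion along $\overline X_s$. We ask that $\sF_s$ extend, for every $\alpha$, to a filtration $\hat\sF_\alpha$ of $\hat\sE^\alpha$ by subbundles which is Griffiths transversal for the relative connection, and that $\hat\sF_\alpha\subset\hat\sF_\beta$ for $\alpha\ge\beta$.

Condition 1) is purely topological. The counting measure on a finite orbit is its simplest instance.

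\begin{cor}\label{cor:finite}
In the situation of Theorem~\ref{thm:main} the following holds:
\begin{itemize}
\item[i)] if $\LL_s$ is defined over $\Z$, then 1)--5) are equivalent to the finiteness of $\Gamma\cdot[\LL_s]$;
\item[ii)] in general, $\Gamma\cdot[\LL_s]$ is finite if and only if $(\LL_s,\sF_s,Q_s)$ extends to a $\C\PV$ on $X_U$ for some algebraic \'etale neighbourhood $U$ of $s$.
\end{itemize}
\end{cor}

Part i) recovers the criterion of Esnault and Kerz. Under a topological hypothesis on $f$ they also obtain an integral extension over a finite \'etale cover of $S$, by group theoretic arguments to which we add nothing. Some hypothesis is needed for this, as one sees from $\C^2\setminus\{0\}\to\P^1$ and the rank one local system of order two on a fibre.

\smallskip

The proof of Theorem~\ref{thm:main} reduces to families of punctured curves. For 1) $\Rightarrow$ 3) we study the energy $E$ of the harmonic metric as a function on the universal cover of $S$. The function $-1/(1+E)$ is bounded and plurisubharmonic, so its average over an invariant measure is constant. This forces $E$ to be constant, and then the Hodge decomposition propagates from one fibre to all.

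For the converse we have to construct a measure. The simple local systems with given local monodromy that are variations of Hodge structure on all fibres form a set definable in an o-minimal structure. Each fibre endows this set with a Hodge metric. We show that its volume is finite and that the volume form does not depend on the fibre.

\begin{rmk}\label{rmk:par}
For unipotent local monodromy all $\sE^\alpha$ are twists of $\sE^0$, and 5) is the formal condition of \cite{EK24}. Otherwise $\sE^0$ alone does not suffice, even in the integral case, so the condition of \cite{EK24} has to be read as above. We give an example in Subsection~\ref{ss:rmk}.
\end{rmk}

\begin{rmk}\label{rmk:bounded}
For a cohomology class, a bounded orbit always carries an invariant measure on its closure with full support. We have not been able to decide whether relative compactness of $\Gamma\cdot[\LL_s]$ alone implies 1)--5). It does if in addition $\Gamma$ acts minimally on the orbit closure, see Subsection~\ref{ss:rmk}.
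\end{rmk}

The energy argument applies to local systems which are not variations of Hodge structure. For $\lambda\in S^1$ let $\LL^\lambda$ be the local system obtained from $\LL$ by multiplying by $\lambda$ the Higgs field of the tame purely imaginary pluri-harmonic metric \cite{Moc07}. The next theorem corresponds to the fact that the fixed part of cohomology is a Hodge structure independent of the fibre.

\begin{thm}\label{thm:circle}
Let $f$ be a good algebraic morphism and $\nu$ a $\Gamma$-invariant probability measure on $M(X_s)$.
\begin{itemize}
\item[i)] Every orbit in the support of $\nu$ is relatively compact. If $\nu$ is ergodic, its support is compact.
\item[ii)] On the support of $\nu$ the operation $\LL\mapsto\LL^\lambda$ commutes with parallel transport along all paths in $S$ starting at $s$.
\end{itemize}
\end{thm}

The case of finite orbits goes back to Jost--Zuo \cite{JZ01}, Katzarkov--Pantev \cite{KP02} and Landesman--Litt \cite{LL24}. For integral variations, conditions 2) and 5) also appear in \cite[Sec.~4.4]{Lit24}.

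For compact fibres the local theory of the energy is known. Its plurisubharmonicity is due to Toledo \cite{Tol12}, and that of $-1/E$ to Kim--Wan--Zhang \cite{KWZ20}. The equality case and its relation to the circle action and to Hodge loci are treated by To\v si\'c \cite{Tos23}, Collier--Toulisse--Wentworth \cite{CTW25} and Hu--Sun--Yang--Zuo \cite{HSYZ26}. In Section~\ref{sec:energy} we prove the versions with punctures that we need. To\v si\'c \cite{Tos24} applies Liouville's theorem to the energy, and Lam--Litt \cite{LaL26} deduce boundedness of orbits from its constancy. For compact structure groups, an argument close to the last step of Section~\ref{sec:measure} appears in \cite{Nie26}. Appendix~\ref{app} follows the plan of \cite[Sec.~12]{Sim97} and \cite[App.~A]{EK24}.

\section{Reminder on variations of Hodge structure}

In this section we list the classical results that we use and prove an inequality for flat sections.

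\subsection{Classical results}

A {\it punctured curve} is the complement of a non-empty finite set in a compact connected Riemann surface, with negative Euler characteristic. A hermitian metric $h$ on a flat bundle gives a decomposition $\nabla=d_h+\theta+\theta^*$, where $d_h=\partial+\db$ is unitary and $\theta$ has type $(1,0)$. On a curve with local coordinate $w$ we write $\theta$ also for the coefficient of $dw$. The {\it energy} is
\[
E(h)=\|\theta\|^2=\int\tr(\theta\theta^*)\,\tfrac i2\,dw\wedge d\bar w .
\]
The metric is {\it harmonic} if $\db\theta=0$. Hodge metrics are harmonic.

\begin{thm}\label{thm:classical}
Let $(\LL,\sF,Q)$ be a $\C\PV$ of rank $r$ on a manifold $Z$, with Hodge metric $h$.
\begin{itemize}
\item[i)] If $Z$ is quasi-projective, then $\LL=\bigoplus\LL_i\otimes W_i$ as a $\C\PV$, with $\LL_i$ simple and pairwise non-isomorphic and $W_i$ constant. If $\LL$ is simple, then $Q$ is unique up to a real factor, and $\sF$ is unique up to shift and has no gaps.
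\item[ii)] If $Z$ is a hyperbolic Riemann surface, the norm of $\theta$ in the Poincar\'e metric is bounded in terms of $r$.
\item[iii)] If $j\colon Z\hookrightarrow\overline Z$ is the complement of a normal crossings divisor, the eigenvalues of the local monodromies have absolute value one, and $\sF^p_\alpha=j_*\sF^p\cap\sE^\alpha$ is a subbundle of $\sE^\alpha$.
\item[iv)] If $Z$ is a punctured curve, put $\pdeg\sF^p=\int_{-1}^0\deg\sF^p_\alpha\,d\alpha$. Then $\pdeg\sF^p\ge0$ and $E(h)=\pi\sum_p\pdeg\sF^p$.
\item[v)] If $Z\to B$ is a good family of punctured curves, the spaces $H^1(\overline Z_t,j_*\LL_t)\subset H^1(Z_t,\LL_t)$ form a $\C\PV$ on $B$. The Hodge norm of a class is the least $L^2$-norm of a closed form on $Z_t$ representing it.
\end{itemize}
\end{thm}

Part i) is in \cite{Del87}, ii) in \cite{Sim90} and \cite{SS22}, and iii) in \cite{SS22} and \cite{Den23}. Part iv) is the Chern--Weil formula of \cite[Sec.~6]{Sim90}. Part v) is Zucker's theorem \cite{Zuc79}; for arbitrary local monodromy see \cite{Moc07} and \cite{SS}.

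For simple $\LL$ we always normalize $\sF$ so that $\sF^0$ is the whole bundle and $\sF^1$ is not. Parts i), ii) and iv) give the following.

\begin{lem}\label{lem:types}
Fix the topological type of a punctured curve, a rank, and a finite set containing the eigenvalues of the local monodromies. For simple $\C\PV$ with these data, the ranks and degrees of the bundles $\sF^p_\alpha$, $0\le\alpha<1$, take only finitely many values. For all $\C\PV$ with these data the energy takes only finitely many values.
\end{lem}

\subsection{Flat sections}

We will often use Liouville's theorem in this form: on a connected quasi-projective manifold, a plurisubharmonic function which is bounded above is constant.

\begin{lem}\label{lem:flat}
Let $v\neq0$ be a flat section of a $\C\PV$ of rank $n$ and let $\epsilon=1/(2n^2)$. Then $|v|^{-\epsilon}$ is plurisuperharmonic.
\end{lem}

\begin{proof}
We may work on a disc. Flatness means $\partial v=-\theta v$ and $\db v=-\theta^*v$. For $P=|v|^2$ this gives
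\[
P_w=-2(\theta v,v),\qquad P_{w\bar w}=2|\theta v|^2+2|\theta^*v|^2 .
\]
Number the non-zero Hodge bundles $1,2,\dots$ and write $v=\sum v_p$. Put $\delta=\epsilon/2$ and $c_p=\frac12-p\delta$, so that $c_p^2+(1-c_{p-1})^2\le(1-\delta)/2$ for $1\le p\le n$. We have
\[
(\theta v,v)=\sum_p c_p(\theta v_{p+1},v_p)+(1-c_p)(v_{p+1},\theta^*v_p).
\]
Cauchy--Schwarz yields $|P_w|^2\le(1-\delta)PP_{w\bar w}$. Hence $P^{-\delta}$ is superharmonic.
\end{proof}

By Liouville's theorem and the formula for $P_{w\bar w}$, a $\C\PV$ with trivial monodromy on a connected quasi-projective manifold is constant.

\subsection{The non-abelian Hodge locus}

\begin{thm}\label{thm:NL}
Let $X\to B$ be a good family of punctured curves over a polydisc, and $\LL$ a local system on $X$.
\begin{itemize}
\item[i)] If $\LL$ is simple, the set $\mathrm{NL}(\LL)$ of those $t\in B$ for which $\LL_t$ underlies a $\C\PV$ on $X_t$ is closed analytic.
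\item[ii)] If $\LL_s$ underlies a $\C\PV$ satisfying condition 5) of Theorem~\ref{thm:main} at a point $s\in B$, then $\mathrm{NL}(\LL_i)=B$ for every simple constituent $\LL_i$ of $\LL$.
\end{itemize}
\end{thm}

The proof is in Appendix~\ref{app}. It uses Section~\ref{sec:energy}, which does not depend on this theorem.

\section{The energy in a family of punctured curves}\label{sec:energy}

In this section all local systems live on punctured curves and have local monodromies with eigenvalues of absolute value one.

\subsection{Metrics of finite energy}\label{ss:finite}

We write a punctured curve $C$ as the union of a compact core and of cusps, which are half cylinders. We define $E(C,\LL)$ as the infimum of $E(h)$ over all locally Lipschitz metrics $h$.

\begin{lem}\label{lem:fill}
Let $\LL$ be a local system of rank $r$ on $\R/\Z\times[0,\infty)$, with coordinates $x,y$. Every metric on the boundary circle extends to a metric of finite energy. If the self-adjoint part of $\nabla$ along the circle has $L^2$-norm at most $\delta\le1$, the energy can be made $O(\delta)$, with a constant depending only on $r$.
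\end{lem}

\begin{proof}
Choose a full flag of local subsystems. Split it orthogonally along the circle into line bundles $V_1,\dots,V_r$, and transport the splitting in the $y$-direction. Then $\nabla=\bigoplus\nabla_i+n\,dx$, where $n$ maps $V_i$ to $\bigoplus_{j<i}V_j$ and has $L^2$-norm $O(\delta)$ on the circle. Each $\nabla_i$ has unitary monodromy. So the given metric on $V_i$ is $e^{f_i}k_i$ with $k_i$ flat and $\sup|f_i|+\|f_i'\|_{L^2}=O(\delta)$. Take
\[
h=\bigoplus_i e^{\max(1-y,0)f_i}(1+\delta y)^{2i}k_i .
\]
Its energy is $O\bigl(\delta^2+\int_0^\infty\delta^2(1+\delta y)^{-2}dy\bigr)=O(\delta)$. For large $\delta$ the same formula has finite energy.
\end{proof}

Thus $E(C,\LL)<\infty$. We use the following standard facts on harmonic maps to symmetric spaces of non-positive curvature \cite{ES64}, \cite[Sec.~2]{Cor92}.
\begin{itemize}
\item For simple $\LL$ the infimum is attained by a smooth harmonic metric.
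\item A bound for the energy of a harmonic metric gives local bounds for $\theta$ and all its derivatives.
\item The distance between two harmonic metrics is subharmonic. If it is constant, they differ by a flat automorphism.
\end{itemize}

A non-negative subharmonic function on a cusp with finite Dirichlet integral is bounded. Indeed, its means over circles are convex in $y$ with square integrable derivative, hence non-increasing. A bounded subharmonic function extends over the puncture, so it is maximal on the boundary circle. In particular, a simple $\LL$ has only one harmonic metric of finite energy up to a scalar.

Finally, there are compactly supported cut-off functions $\chi\nearrow1$ on $C$, equal to $1$ on the core, with $\|d\chi\|\to0$.

\begin{lem}\label{lem:cont}
The energy $E(C,\LL)$ is the sum of the energies of the simple subquotients of $\LL$. It is a continuous proper function on $M(C)$.
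\end{lem}

\begin{proof}
First, $E$ is upper semicontinuous on the space of representations. Let $h$ be a metric of finite energy for $\rho$. In each cusp there are circles on which Lemma~\ref{lem:fill} applies with $\delta$ as small as we like. On the compact surface bounded by them, a nearby representation is given by a nearby connection on the same bundle. We keep $h$ there and fill in the cusps by Lemma~\ref{lem:fill}.

The semisimplification $\rho^{\rm ss}$ is a limit of conjugates of $\rho$, so $E(\rho)\le E(\rho^{\rm ss})$. Conversely, the energy of a metric is at least the sum of the energies of the metrics induced on the graded pieces of a flat filtration. This proves the first claim.

Now take semisimple representations of bounded energy, in bases which are orthonormal at a base point for minimizing metrics. By the local bounds, a subsequence of the representations and of the metrics converges. By Fatou's lemma the energy of the limit is at most the lower limit of the energies. So $E$ is proper and lower semicontinuous on $M(C)$. It is upper semicontinuous there because a convergent sequence in the character variety has a subsequence which lifts to a convergent sequence of representations.
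\end{proof}

\subsection{Variation of the complex structure}

Let $X\to B$ be a good family of punctured curves over a small polydisc, with central fibre $C$. Smooth Beltrami differentials supported in the interior of the core span the tangent space of Teichm\"uller space. We may therefore write $X=C\times B$ so that the $(1,0)$-forms on $X_t$ are spanned by $dw+\mu(t)d\bar w$, where $\mu(t)$ is smooth, supported in the core and holomorphic in $t$, and $\mu(0)=0$. The slices $\{x\}\times B$ are then holomorphic. In terms of the form $\theta$ for the central complex structure, the energy on $X_t$ is
\begin{equation}\label{eq:Et}
E_t(h)=\int\frac{(1+|\mu|^2)|\theta|^2-2\,\mathrm{Re}(\mu\tr\theta^2)}{1-|\mu|^2}.
\end{equation}
In particular $E_{t'}(h)\le\kappa E_t(h)$, where $\kappa\to1$ as $t'\to t$, uniformly in $\LL$ and $h$.

Let $\LL$ be simple and let $h_t$ be its harmonic metric of finite energy on $X_t$. We normalize $\det h_t$ to be independent of $t$ at a base point $x_0$. Write $h_t=h_0(e^{u_t}\cdot,e^{u_t}\cdot)$ with $u_t$ self-adjoint. Until the end of this subsection $\theta,\partial,\db$ and the $L^2$-product refer to $h_0$. For endomorphisms $u,v$, one of which has compact support, the K\"ahler identities for a harmonic bundle \cite{Sim92} give
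\begin{equation}\label{eq:kahler}
\mathcal B(u,v):=\langle\db u,\db v\rangle+\langle[\theta,u],[\theta,v]\rangle=\langle\partial u,\partial v\rangle+\langle[\theta^*,u],[\theta^*,v]\rangle .
\end{equation}

Changing the metric by $e^u$ amounts to keeping $h_0$ and replacing $\nabla$ by
\begin{equation}\label{eq:gauge}
e^u\nabla e^{-u}=\nabla-\nabla u+\tfrac12[\nabla u,u]+\cdots .
\end{equation}
This replaces $\theta$ by $\theta-\partial u+\frac12[[\theta,u],u]+\cdots$. The terms of \eqref{eq:Et} of order two in $(\mu,u)$ which involve $u$ are thus $\mathcal B(u,u)+4\,\mathrm{Re}\langle\mu\theta,\db u\rangle$. So the linearized equation for harmonic metrics, in a direction in which $\mu$ has derivative $\dot\mu$, is
\begin{equation}\label{eq:lin}
\mathcal B(u,v)+\langle\dot\mu\theta,\db v\rangle+\langle\bar{\dot\mu}\theta^*,\partial v\rangle=0\quad\text{for all $v$ with compact support.}
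\end{equation}

\begin{lem}\label{lem:C1}
The map $t\mapsto h_t$ is continuously differentiable with values in $C^\infty_{\rm loc}(C)$. Each directional derivative of $u_t$ at $0$ is the unique bounded solution of \eqref{eq:lin} with $\tr u(x_0)=0$.
\end{lem}

\begin{proof}
Let $u$ be a bounded solution for $\dot\mu=0$. Taking $v=\chi^2u$ and letting $\chi\nearrow1$ gives $\db u=[\theta,u]=0$. By \eqref{eq:kahler}, applied to $\chi u$, the endomorphism $u$ is flat, hence scalar. This proves uniqueness.

The energies of the $h_t$ are bounded. So the monodromy of each loop moves $h_t(x_0)$ by a bounded distance, and $h_t(x_0)$ is bounded because $\LL$ is simple. Every limit as $t\to0$ is harmonic of finite energy, so $u_t\to0$ in $C^\infty_{\rm loc}$. On the cusps $h_t$ and $h_0$ are harmonic for the same complex structure. By Subsection~\ref{ss:finite}, $|u_t|$ takes its maximum on the core.

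Put $\varepsilon_t=|t|+\max|u_t|$. Subtracting the equations for $h_t$ and $h_0$ shows that $u_t$ solves a linear elliptic system with right hand side $O(|t|)$, whose coefficients converge to those of \eqref{eq:lin}. By interior estimates, every sequence $t\to0$ has a subsequence along which $(t/\varepsilon_t,u_t/\varepsilon_t)$ converges to a pair $(\tau,u)$. Here $u$ is the normalized bounded solution of \eqref{eq:lin} in the direction $\tau$, and $|\tau|+\max|u|=1$. By uniqueness $\tau\ne0$. Hence $u_t=O(|t|)$ and $u_t$ is differentiable at $0$ with the asserted derivative.

The same holds at every point of $B$. The derivatives solve equations which depend continuously on the point, and their norms are maximal on the core. The compactness argument just given shows that they are locally bounded and continuous.
\end{proof}

If $B$ is a disc, then $u_t=t\eta+\bar t\eta^*+o(|t|)$ for a bounded endomorphism $\eta$. Put $\dot\mu=\mu'(0)$ and $\beta=\db\eta+\dot\mu\theta$. The coefficient of $t$ in \eqref{eq:lin} reads
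\begin{equation}\label{eq:eta}
\langle\beta,\db v\rangle+\langle[\theta,\eta],[\theta,v]\rangle=0 .
\end{equation}

\begin{prop}\label{prop:second}
The function $E(t)=E(X_t,\LL)$ is of class $C^2$. If $B$ is a disc and $\LL$ is simple, then at $t=0$
\[
\partial_tE=-\int\tr(\theta\beta),\qquad \partial_t\partial_{\bar t}E=2\|\beta\|^2+2\|[\theta,\eta]\|^2 .
\]
For every $\LL$ the function $E$ is plurisubharmonic, and on every disc
\begin{equation}\label{eq:ineq}
|\partial_tE|^2\le\tfrac12E\,\partial_t\partial_{\bar t}E,\qquad
\partial_t\partial_{\bar t}\Bigl(\frac{-1}{1+E}\Bigr)\ge\frac{\partial_t\partial_{\bar t}E}{(1+E)^3}.
\end{equation}
\end{prop}

\begin{proof}
Let $\LL$ be simple. As $h_t$ minimizes $E_t$ and is continuous in $t$, we obtain $dE$ by differentiating only $\mu$ in \eqref{eq:Et}. This is an integral over the core, so it is $C^1$ by Lemma~\ref{lem:C1}. Explicitly,
\begin{equation}\label{eq:first}
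\partial_tE(t)=\int\mu'(t)\Bigl(2\overline{\mu(t)}\,|\theta|^2-\tr(\theta-\partial u_t)^2\Bigr)+O(|t|^2).
\end{equation}
Hence $\partial_tE(0)=-\int\dot\mu\tr\theta^2$ and $\partial_t\partial_{\bar t}E(0)=2\langle\dot\mu\theta,\beta\rangle$.

Take $v=\chi^2\eta$ in \eqref{eq:eta}. Since $\eta$ is bounded, in the limit we find that $\db\eta$ is square integrable and that $\langle\beta,\db\eta\rangle+\|[\theta,\eta]\|^2=0$. This gives the second formula. The same cut-off and $\db\theta=0$ give $\int\tr(\theta\,\db\eta)=0$, whence the first.

The first inequality in \eqref{eq:ineq} follows by Cauchy--Schwarz, and it passes to sums for the same reason. The second is a consequence of the first.
\end{proof}

\subsection{Constant energy}

For a harmonic metric and $\lambda\in S^1$, the connection $\nabla^\lambda=d_h+\lambda\theta+\lambda^{-1}\theta^*$ is flat. For a metric of finite energy we denote its local system by $\LL^\lambda$.

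\begin{prop}\label{prop:const}
Let $\LL$ be a simple local system on $X\to B$.
\begin{itemize}
\item[i)] If $E$ is constant on $B$, the isomorphism class of $\LL_t^\lambda$ is independent of $t$.
\item[ii)] If $E$ is constant and $\LL$ underlies a $\C\PV$ on one fibre, then it underlies a $\C\PV$ on $X$.
\item[iii)] If $\LL$ underlies a $\C\PV$ on every fibre, then $E$ is constant.
\end{itemize}
\end{prop}

\begin{proof}
The $h_t$ form a $C^1$ metric $h$ on $X$. It defines $d_h$, $\theta$ and $\nabla^\lambda$ on the total space.

i) We compute at the centre of a disc in $B$, in the gauge \eqref{eq:gauge}. There $\nabla^\lambda_{\partial/\partial t}=\partial_t-\lambda\eta$. The restrictions of $d_h$, $\theta$ and $\theta^*$ to the fibres have the $t$-derivatives
\[
-[\theta+\theta^*,\eta],\qquad -d_h\eta+\beta\,d\bar w,\qquad -\beta\,d\bar w .
\]
By Proposition~\ref{prop:second}, $\beta=[\theta,\eta]=0$. So the $t$-derivative of the fibrewise connection $\nabla^\lambda$ is $-\nabla^\lambda(\lambda\eta)$. In other words, $\nabla^\lambda_{\partial/\partial t}$ commutes with the fibrewise connection. The conjugate computation gives the same for $\partial/\partial\bar t$. Therefore $\nabla^\lambda$-parallel transport along the slices identifies the local systems $\LL^\lambda_t$.

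ii) We adapt \cite[Lem.~4.1]{Sim92}. The determinant of $\LL$ is unitary, so $\det h$ is flat and $\tr\theta=0$. Fix $\lambda$ which is not a root of unity. On one fibre, hence by i) on all, there is an isomorphism $g$ from $\nabla^\lambda$ to $\nabla$ with $\det g=1$. It is unique up to a root of unity. We can take it $C^1$ in $t$, since the conjugation orbit of a simple representation is a submanifold isomorphic to $\mathrm{PGL}_r(\C)$. By uniqueness of harmonic metrics $g$ is unitary.

The difference $g\nabla^\lambda g^{-1}-\nabla$, evaluated on $\partial/\partial t$ or $\partial/\partial\bar t$, is an endomorphism of trace zero which is flat along the fibres. So it vanishes. Separating the unitary and the self-adjoint parts we get $d_hg=0$ and $g\theta g^{-1}=\lambda^{-1}\theta$ on $X$.

As $\LL$ is simple, the eigenvalues of $g$ have the form $c\lambda^p$. The eigenbundles $V^p$ are orthogonal and $d_h$-parallel, and $\theta$ maps $V^p$ to $V^{p-1}$. Thus $\sF^p=\bigoplus_{q\ge p}V^q$ is stable under $\nabla^{0,1}$, hence holomorphic, and it is Griffiths transversal. The pairing $\sum(-1)^ph|_{V^p}$ is flat and polarizes $\sF$.

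iii) For a Hodge metric $\tr\theta^2=0$, so $dE=0$ by \eqref{eq:first}.
\end{proof}

Now let $f\colon X\to S$ be a good algebraic family of punctured curves. Let $\tilde S$ be the universal cover, with base point again denoted by $s$, and put $M=M(X_s)$. Parallel transport defines a continuous function $E(t,\rho)$ on $\tilde S\times M$, invariant under the diagonal action of $\Gamma$. Set
\[
\Mc=\{\rho\in M\mid E(\cdot,\rho)\text{ is constant}\}.
\]
This set is closed and invariant. Its orbits are relatively compact by Lemma~\ref{lem:cont}. By \eqref{eq:ineq}, $E(\cdot,\rho)$ is constant as soon as it is pluriharmonic. So a class lies in $\Mc$ if and only if all its simple constituents have constant energy.

\begin{prop}\label{prop:liouville}
\begin{itemize}
\item[i)] The support of an invariant probability measure $\nu$ on $M$ is contained in $\Mc$.
\item[ii)] If the restriction of $E(s,\cdot)$ to an invariant subset $O\subset M$ attains its maximum at $\rho$, then $\rho\in\Mc$.
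\end{itemize}
\end{prop}

\begin{proof}
The functions $\varphi_\rho=-1/(1+E(\cdot,\rho))$ are plurisubharmonic and equicontinuous, with values in $[-1,0)$.

i) The function $\int\varphi_\rho\,d\nu(\rho)$ descends to $S$, so it is constant by Liouville's theorem. Fix a holomorphic disc in $\tilde S$. The mean of $\varphi_\rho$ over its boundary minus the value at its centre is a continuous non-negative function of $\rho$ with integral zero. It therefore vanishes on the support of $\nu$. So $\varphi_\rho$ is pluriharmonic for every $\rho$ in the support, and we conclude by \eqref{eq:ineq}.

ii) In the same way $\sup_{\rho'\in O}\varphi_{\rho'}$ is constant. So $\varphi_\rho$ attains its maximum at $s$ and is constant.
\end{proof}

\section{Construction of invariant measures}\label{sec:measure}

We keep the good algebraic family of punctured curves and write $C=X_s$. The aim of this section is a converse to Proposition~\ref{prop:liouville}~i).

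\begin{thm}\label{thm:measure}
Let $\rho_0\in\Mc$ be simple and underlie a $\C\PV$ on $C$. Let $Z\subset M$ be an invariant semialgebraic set containing $\rho_0$. Then $Z$ carries an invariant probability measure whose support contains $\rho_0$.
\end{thm}

\subsection{Setting}

It suffices to find a measure invariant under a subgroup of finite index, since we can then average it. So we assume that $\Gamma$ does not permute the punctures.

Let $\Sigma\subset Z\cap\Mc$ be the set of simple classes which underlie a $\C\PV$ on $C$ and whose local monodromies are conjugate to those of $\rho_0$. By Proposition~\ref{prop:const} its members underlie a $\C\PV$ on all fibres over $\tilde S$, so $\Sigma$ is invariant.

Definable will mean definable in the o-minimal structure $\R_{\rm an,exp}$ \cite{DM94}. We use definable choice, $C^1$ cell decomposition and uniform finiteness \cite{Dri98}.

\begin{lem}\label{lem:def}
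The set $\Sigma$ is definable. One can choose a matrix representation $\rho$ in each class of $\Sigma$, definably and within a compact set, with the following property. In the corresponding flat frame, the Hodge metric $h_\rho$ on $C$ is the standard metric at the base point, and it is a definable function of $\rho$ and of a point in a fundamental domain of $C$.
\end{lem}

This is proved in Appendix~\ref{app}. As $\pi_1(C)$ is free, the simple classes form a manifold. Let $\Sigma_d$ be the set of points near which $\Sigma$ is a $C^1$ submanifold of real dimension $d$. The sets $\Sigma_d$ are definable and invariant, and their union is dense in $\Sigma$.

Since the local conjugacy classes are fixed, $T_\rho\Sigma_d$ is a real subspace of $H_\rho=H^1(\overline C,j_*\mathrm{End}\,\rho)$. For $t\in\tilde S$ let $\|\cdot\|_t$ be the Hodge norm on $H_\rho$ given by the fibre $X_t$, see Theorem~\ref{thm:classical}~v). It is a Borel function on the tangent bundle. Indeed, it is the supremum of the analogous least norms over compact subsurfaces, and these are continuous because the harmonic metric depends continuously on a simple representation.

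Let $m_t$ be the Riemannian measure on $\Sigma_d$ defined by $\|\cdot\|_t$. It has full support, and $\gamma_*m_t=m_{\gamma t}$ for $\gamma\in\Gamma$. For $d=0$ it is the counting measure on a finite set.

\subsection{Finiteness of the volume}

The set $\Sigma_d$ need not be compact, and the Hodge metric can blow up where a local monodromy degenerates. Nevertheless we have the following.

\begin{prop}\label{prop:vol}
The measure $m_s$ is finite.
\end{prop}

\begin{proof}
All constants in this proof are independent of $\rho$. Consider a cusp $\{\mathrm{Im}\,\tau\ge1\}/\Z$ with monodromy $T$. By Theorem~\ref{thm:classical}~ii), $h_\rho(\tau)$ is uniformly Lipschitz for the Poincar\'e metric. For $y\ge1$ choose, definably in $(\rho,y)$, a matrix $k(y)$ whose columns form an $h_\rho(iy)$-orthonormal basis in which $T$ is upper triangular with a fixed diagonal $\Lambda$.

The points $iy$ and $iy+1$ have distance $O(1/y)$. So the singular values of $k(y)^{-1}Tk(y)$ are $e^{O(1/y)}$, and their product is $1$. The squared Hilbert--Schmidt norm of this matrix is then $r+O(y^{-2})$, while its diagonal contributes $r$. We conclude that
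\[
U(y)=y\bigl(k(y)^{-1}Tk(y)-\Lambda\bigr)
\]
is bounded. The matrices $k(1)$ and $b(y)=k(y)^{-1}k(2y)$ are bounded together with their inverses.

Let $\Psi_y\colon\Sigma_d\to\R^N$ list the real and imaginary parts of the entries of $\rho$ on generators and of $k(1)$, $U(y)$, $b(y)$ for all cusps. This is a uniformly bounded definable family of maps. At almost every point all $\Psi_{2^j}$ are differentiable. We claim that at such a point every tangent vector $\xi$ satisfies
\begin{equation}\label{eq:bound}
\|\xi\|_s^2\le c\sum_{j\ge0}2^{-j}|d\Psi_{2^j}(\xi)|^2 .
\end{equation}

Denote derivatives along $\xi$ by a dot. The class $\xi$ is represented by $d\sigma$ for any locally Lipschitz matrix valued function $\sigma$ on the universal cover of $C$ with
\[
\sigma(\gamma x)=\rho(\gamma)\sigma(x)\rho(\gamma)^{-1}+\dot\rho(\gamma)\rho(\gamma)^{-1}.
\]
Write $k_j,b_j,U_j$ for the values at $y=2^j$. Put $\sigma_j=\dot k_jk_j^{-1}$ and $\delta_j=T\sigma_jT^{-1}+\dot TT^{-1}-\sigma_j$. Then
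\[
k_j^{-1}(\sigma_{j+1}-\sigma_j)k_j=\dot b_jb_j^{-1},\qquad
k_j^{-1}\delta_jk_j=2^{-j}\dot U_j(\Lambda+2^{-j}U_j)^{-1}.
\]
For $0\le x\le1$ set $\sigma(x+i2^j)=\sigma_j+x\delta_j$, and interpolate linearly in $y$. This has the required behaviour under $\tau\mapsto\tau+1$. On the box $[0,1]\times[2^j,2^{j+1}]$ the metric $h_\rho$ is uniformly comparable to $h_\rho(i2^j)$. So the integral of $|d\sigma|^2$ over the box is
\[
O\bigl(2^{-j}(|\dot b_j|^2+|\dot U_j|^2+|\dot U_{j+1}|^2)\bigr).
\]
A fixed partition of unity extends $\sigma$ over the core with $|d\sigma|=O(|d\Psi_1(\xi)|)$. This proves \eqref{eq:bound}.

The term $j=0$ in \eqref{eq:bound} is positive definite. By the Cauchy--Binet formula and $(\sum a_i^2)^{1/2}\le\sum|a_i|$, the density of $m_s$ is at most a constant times
\[
\sum_{j_1,\dots,j_d\ge0}2^{-(j_1+\dots+j_d)/2}\sum|d\psi_1\wedge\dots\wedge d\psi_d| ,
\]
where $\psi_l$ runs through the $N$ components of $\Psi_{2^{j_l}}$. The maps $(\psi_1,\dots,\psi_d)$ take values in a fixed cube and belong to one definable family. So the number of isolated points in their fibres is uniformly bounded. By the area formula the integrals $\int_{\Sigma_d}|d\psi_1\wedge\dots\wedge d\psi_d|$ are uniformly bounded, and the series of integrals converges.
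\end{proof}

\subsection{Proof of Theorem~\ref{thm:measure}}

We show that $m_t$ is independent of $t$. Its density with respect to $m_s$ is
\[
J_\rho(t)=\|\xi_1\wedge\dots\wedge\xi_d\|_t ,
\]
where $\xi_1,\dots,\xi_d$ is a $\|\cdot\|_s$-orthonormal basis of $T_\rho\Sigma_d$. By Proposition~\ref{prop:const}~ii) and Theorem~\ref{thm:classical}~v), $H_\rho$ is a $\C\PV$ locally on $\tilde S$. So $\xi_1\wedge\dots\wedge\xi_d$ is a flat section of the $\C\PV$ $\bigwedge^d(H_\rho\oplus\overline{H_\rho})$, whose rank is bounded independently of $\rho$.

By Theorem~\ref{thm:classical}~ii), $\log J_\rho$ is locally Lipschitz, uniformly in $\rho$. By Lemma~\ref{lem:flat}, $J_\rho^{-\epsilon}$ is plurisuperharmonic for some $\epsilon>0$ independent of $\rho$. In particular $J_\rho$ is plurisubharmonic.

By Proposition~\ref{prop:vol} the total volume $V(t)=\int J_\rho(t)\,dm_s(\rho)$ is finite and continuous. It descends to $S$. The functional $g\mapsto(\int g^{-1/\epsilon}dm_s)^{-\epsilon}$ on positive functions is increasing, and it is concave by the reverse Minkowski inequality. Hence $V^{-\epsilon}$ is plurisuperharmonic, and $V$ is constant by Liouville's theorem.

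Testing the mean value inequality on a countable dense family of discs, we find that $J_\rho$ is pluriharmonic for almost all $\rho$. A positive pluriharmonic function $J$ for which $J^{-\epsilon}$ is plurisuperharmonic is constant. Thus $m_t=m_s$ for all $t$, and $m_s$ is invariant. The normalized sum of these measures over all $d$ has all of $\Sigma$ in its support. \qed

\section{Proof of the main results}\label{sec:proof}

\subsection{Reduction to curves}

Let $f$ have relative dimension $n\ge1$; for $n=0$ there is nothing to prove. Embed $\overline X$ in $\P^N\times S$ with fibres of degree at least $3$. Let $S'$ be the variety of triples $(t,L,\Pi)$, where $t\in S$, $L\subset\P^N$ is a linear subspace of codimension $n-1$ transversal to all strata of $(\overline X_t,D_t)$, and $\Pi$ is a hyperplane transversal to $\overline X_t\cap L$ and disjoint from $D_t\cap L$. The curves $(X_t\cap L)\setminus\Pi$ form a good family of punctured curves $Y\to S'$.

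The maps $S'\to S$ and $Y\to X$ are Zariski open subsets of bundles whose fibres are products of Grassmannians, and they are surjective by Bertini's theorem. So both are surjective submersions with connected quasi-projective fibres. Fix $s'\in S'$ over $s$. Then $\pi_1(S',s')\to\Gamma$ is surjective. By the Lefschetz theorem \cite[II.1.1]{GM88}, so is $\pi_1(Y_{s'})\to\pi_1(X_s)$.

Restriction is therefore an equivariant closed embedding
\[
\iota\colon M(X_s)\longrightarrow M(Y_{s'})
\]
with semialgebraic image, and it preserves simplicity. From now on $E$ and $\Mc$ refer to $Y\to S'$.

\begin{lem}\label{lem:descent}
Let $\LL_s$ be a simple local system on $X_s$ such that $\iota[\LL_s]$ lies in $\Mc$ and underlies a $\C\PV$ on $Y_{s'}$. For $U$ as in Theorem~\ref{thm:main}~3), the extension $\LL$ of $\LL_s$ to $X_U$ underlies a $\C\PV$.
\end{lem}

\begin{proof}
The manifold $U'=U\times_SS'$ is connected. By Proposition~\ref{prop:const}~ii), the pullback of $\LL$ to $Y_{U'}$ underlies a $\C\PV$ locally over $U'$. The normalized Hodge filtrations are unique, so they glue. They are polarized by the flat pairing extending the polarization on $Y_{s'}$.

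On a fibre of $Y_{U'}\to X_U$ we get a $\C\PV$ with trivial monodromy on a connected quasi-projective manifold, which is constant. So the filtration descends to $X_U$. It is holomorphic and Griffiths transversal there because $Y_{U'}\to X_U$ is a surjective submersion.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Write $\LL_s\otimes_K\C=\bigoplus\LL_i\otimes W_i$ as in Theorem~\ref{thm:classical}~i). We compare 1)--5) with the condition
\[
(\ast)\qquad\iota[\LL_s]\in\Mc .
\]
It holds if and only if all $\iota[\LL_i]$ have constant energy, and it implies that the orbit is relatively compact.

\smallskip

1) $\Rightarrow(\ast)$ is Proposition~\ref{prop:liouville}~i).

\smallskip

$(\ast)\Rightarrow$ 1). Apply Theorem~\ref{thm:measure} to $\iota[\LL_i]$, taking for $Z$ the image of $\iota$ in the rank of $\LL_i$. We obtain $\Gamma$-invariant probability measures $\nu_i$ with $[\LL_i]$ in their support. Their product is invariant under the diagonal action. Its image under $(\rho_i)\mapsto\bigoplus\rho_i^{\oplus\dim W_i}$ is the required measure.

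\smallskip

2) $\Rightarrow(\ast)$. By Lemma~\ref{lem:types}, $E(s',\cdot)$ takes finitely many values on the orbit of $\iota[\LL_s]$. We conclude by Proposition~\ref{prop:liouville}~ii).

\smallskip

$(\ast)\Rightarrow$ 2). By Proposition~\ref{prop:const}~ii), all translates of the $\LL_i$ satisfy the hypothesis of Lemma~\ref{lem:descent}. Take for $U$ a point.

\smallskip

$(\ast)\Rightarrow$ 3). Extend each $\LL_i$ by Lemma~\ref{lem:descent} and keep $W_i$ constant. This settles the case $K=\C$. The result is the only extension in which the Hodge structures on the multiplicity spaces are constant.

For $K\subset\R$ and weight $w$ we have to see that it is fixed by the operation which replaces $\sF^a$ by the complex conjugate of $(\sF^{w+1-a})^\perp$. This operation fixes $\sF_s$. It permutes the isotypic components and preserves constancy of the multiplicity spaces. So the claim follows from uniqueness.

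\smallskip

3) $\Rightarrow$ 4) is trivial, and 4) $\Rightarrow$ 5) is Theorem~\ref{thm:classical}~iii).

\smallskip

5) $\Rightarrow(\ast)$. Our curves are transversal to $D$, and the monodromy at the punctures on $\Pi$ is trivial. So condition 5) is inherited by $Y\to S'$ at $s'$. By Theorem~\ref{thm:NL}~ii), each $\LL_i$ underlies a $\C\PV$ on all curves near $Y_{s'}$. By Theorem~\ref{thm:NL}~i) the same is true over the whole universal cover of $S'$. Now apply Proposition~\ref{prop:const}~iii). \qed

\subsection{Proof of Corollary~\ref{cor:finite} and Theorem~\ref{thm:circle}}

A finite orbit satisfies 1). The classes with integral traces form a closed discrete invariant set, in which relatively compact orbits are finite. This gives Corollary~\ref{cor:finite}~i).

In ii), the fundamental group of a connected \'etale neighbourhood has image of finite index in $\Gamma$, so an extension forces the orbit to be finite. Conversely let the orbit be finite. After an \'etale base change, $\Gamma$ fixes each $[\LL_i]$ and $f$ has a section, so that $\pi_1(X)=\pi_1(X_s)\rtimes\Gamma$.

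By Schur's lemma the action of $\Gamma$ on the monodromy representation of $\LL_i$, of rank $r_i$ say, is conjugation by a homomorphism $\Gamma\to\mathrm{PGL}_{r_i}(\C)$. The preimage of its image in $\mathrm{SL}_{r_i}(\C)$ is finitely generated, hence virtually torsion free by Selberg's lemma. So the homomorphism lifts to $\mathrm{SL}_{r_i}(\C)$ on a subgroup of finite index. The lift preserves the polarization up to sign. After a further finite cover, $\LL_i$ and its polarization therefore extend to $X$. The Hodge filtrations provided locally on $S$ by Lemma~\ref{lem:descent} glue by uniqueness. Tensoring with the constant $W_i$ and summing finishes the proof of ii).

\smallskip

In Theorem~\ref{thm:circle}, $\iota$ maps the support of $\nu$ into $\Mc$. So the proper continuous function $E(s',\iota(\cdot))$ is invariant on the support, which gives i).

The restriction of the pluri-harmonic metric to one of our curves is a tame harmonic metric with nilpotent residues. It has finite energy by \cite[Thm.~1]{Sim90}. Hence $\LL\mapsto\LL^\lambda$ commutes with restriction. Paths in $S$ lift up to homotopy to $S'$, so ii) follows from Proposition~\ref{prop:const}~i) and the injectivity of $\iota$. \qed

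\subsection{Proof of Remarks~\ref{rmk:par} and~\ref{rmk:bounded}}\label{ss:rmk}

There is a rational elliptic surface with singular fibres $I_1,I_1,I_8,II$ \cite{Her91}. Let $\LL_s$ be the first cohomology of its smooth fibres, and let the four punctures move. The residue of $\sE^0$ at the fibre of type $II$ has eigenvalues $1/6$ and $5/6$, so $\deg\sE^0=-1$. The $j$-map has degree $10$, so $\pdeg\sF^1=5/6$. It follows that $\sF_0^1\cong\sO$ and $\sE^0/\sF^1_0\cong\sO(-1)$. As $H^1(\P^1,\sO(-1))=0$, the subbundle $\sF^1_0$ extends to $\hat\sE^0$. Griffiths transversality is automatic.

However, 4) fails. It would give elliptic surfaces with the same local monodromies for all nearby positions of the punctures. The $j$-map of such a surface has at most $4$, $5$ and $3$ points over $0$, $1728$ and $\infty$. By the Riemann--Hurwitz formula it is unramified elsewhere, which leaves finitely many possibilities. This proves Remark~\ref{rmk:par}.

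\smallskip

If the closure of the orbit of $\iota[\LL_s]$ is compact, it meets $\Mc$ by Proposition~\ref{prop:liouville}~ii). If it is also minimal, it is contained in $\Mc$. This proves the last claim of Remark~\ref{rmk:bounded}.

\appendix

\section{Non-abelian Hodge loci with arbitrary local monodromy}\label{app}

We prove Theorem~\ref{thm:NL} and Lemma~\ref{lem:def}. In \cite[App.~A]{EK24} integrality allows one to make the local monodromy unipotent. Here we keep track of all Deligne extensions instead.

\smallskip

{\it The flag space}.

Let $X\to B$ and $\LL$ be as in Theorem~\ref{thm:NL}. We may assume that $\LL$ underlies a $\C\PV$ on some fibre, and we extend its polarization to a flat pairing $Q$ on $X$. Let $A\subset[0,1)$ be the finite set of eigenvalues of the residues of $\sE^0$. Every $\sE^\alpha$ is a twist of some $\sE^a$, $a\in A$, by a multiple of $D$.

A {\it flag} over $t\in B$ consists of finite decreasing Griffiths transversal filtrations $\sF_a$ of $\sE^a|_{\overline X_t}$ by coherent subsheaves, for $a\in A$. We require that $\sF^p_a\subset\sF^p_b$ for $a\ge b$ and that the rank of $\sF^p_a$ be independent of $a$. The {\it type} of a flag is the list of all ranks and degrees. The flags of a given type form a closed analytic subspace $G$ of a fibre product of relative Quot spaces, so $G$ is proper over $B$.

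Let $G^0\subset G$ be the set of flags which come from a $\C\PV$ polarized by $\pm Q$ through Theorem~\ref{thm:classical}~iii).

\begin{prop}\label{prop:clopen}
The set $G^0$ is open in $G$. If $\LL$ is simple, it is also closed.
\end{prop}

\begin{proof}[Proof of openness]
Let $\xi\in G$ be close to $\xi_0\in G^0$. Then all $\sF^p_a(\xi)$ are subbundles, so they restrict to a single filtration on the punctured curve. The Hodge--Riemann relations persist on any compact set. It remains to treat a neighbourhood of a puncture, uniformly in $\xi$. In the unipotent case this is done in \cite[Prop.~7.1.1]{KU09} and \cite[Sec.~4]{CK89}.

Let $z=e^{-y+ix}$, $0\le x\le2\pi$, be a local coordinate. The space of multivalued flat sections decomposes as $V=\bigoplus_{a\in A}V_a$. It has a nilpotent operator $N$ such that $\sE^\alpha$ is generated by the sections $z^{a+k+N}v$ with $v\in V_a$, $k\in\Z$ and $a+k\ge\alpha$.

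Let $F^p_a(\xi)\subset V_a$ be the image of $\sF^p_a(\xi)$ in $\sE^a/\sE^{>a}=V_a$. Its dimension is lower semicontinuous, and the sum of these dimensions over $a$ is the rank of $\sF^p$. So $F(\xi)=\bigoplus_aF_a(\xi)$ depends continuously on $\xi$. Transversality gives $NF^p(\xi)\subset F^{p-1}(\xi)$. A section of $\sF^p_a(\xi)$ with image $v$ has the form $z^{a+N}(v+O(|z|^\delta))$ for a fixed $\delta>0$. Hence the period map is
\begin{equation}\label{eq:period}
\Phi_\xi(z)=z^N\bigl(1+O(|z|^\delta)\bigr)F(\xi),\quad\text{uniformly in }\xi .
\end{equation}

Let $W$ be the weight filtration of $N$, centred at $0$. We claim that the numbers $\dim(F^p(\xi)\cap W_k)$ are constant near $\xi_0$. Put $t_k=\sum_pp\dim\gr_F^p\gr^W_kV$. The isomorphism $N^k\colon\gr^W_k\to\gr^W_{-k}$ maps $F^p$ into $F^{p-k}$. Therefore
\[
\sum_kk\,t_k=\sum_{k>0}k(t_k-t_{-k})\le\sum_{k>0}k^2\dim\gr^W_k .
\]
Equality holds at $\xi_0$, where $(W,F)$ is the limit mixed Hodge structure \cite{SS22}. By partial summation the left hand side is a constant minus the sum of the numbers $\dim(F^p\cap W_k)$ over a fixed large range of indices. As these numbers are upper semicontinuous, the claim follows.

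Choose a splitting $H$ of $W$ which preserves the $V_a$, is skew for $Q$ and satisfies $[H,N]=-2N$. By the claim, $y^{H/2}F(\xi)$ converges for $y\to\infty$, uniformly in $\xi$, to a filtration $F_H(\xi)$ which is continuous in $\xi$. By \eqref{eq:period},
\[
y^{H/2}e^{-ixN}\Phi_\xi(z)\longrightarrow e^{-N}F_H(\xi)
\]
uniformly in $\xi$ and $x$. For $\xi=\xi_0$ the limit lies in the period domain, by the theorem on convergence of the rescaled period map \cite{SS22}. The period domain is open and stable under $y^{H/2}e^{-ixN}$. So it contains $\Phi_\xi(z)$ for all $\xi$ near $\xi_0$ and all $z$ in a fixed punctured disc.
\end{proof}

\begin{proof}[Proof of closedness]
Let $\xi_n\in G^0$ converge to $\xi$, over points $t_n\to t$. The Hodge metrics are the normalized harmonic metrics $h_{t_n}$, and they converge to $h_t$ by Lemma~\ref{lem:C1}. The projectors onto the Hodge bundles are orthogonal and parallel, so they converge along a subsequence. The limit is a $\C\PV$ $\sF$ on $X_t$, which agrees with the flag $\xi$ outside a finite set.

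Thus $\sF^p_a$ is the saturation of $\sF^p_a(\xi)$, and
\[
\deg\sF^p_a\ge\deg\sF^p_a(\xi)=\deg\sF^p_a(\xi_n).
\]
By Theorem~\ref{thm:classical}~iv), the energy is a combination of these degrees with positive coefficients, plus a term depending only on the ranks. It is continuous in $t$. So all the inequalities are equalities and $\xi\in G^0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:NL}]
For simple $\LL$, the set $\mathrm{NL}(\LL)$ is the union of the images of the $G^0$, and only finitely many types occur by Lemma~\ref{lem:types}. So i) follows from Proposition~\ref{prop:clopen} and Remmert's proper mapping theorem.

In ii), condition 5) provides a formal section of $G\to B$ through a point $\xi_0\in G^0$. By openness, a neighbourhood of $\xi_0$ maps into $\mathrm{NL}(\LL_i)$. A holomorphic germ at $s$ which vanishes on $\mathrm{NL}(\LL_i)$ therefore pulls back to a nilpotent element of $\sO_{G,\xi_0}$. Restricting to the formal section shows that the germ is nilpotent in $\hat\sO_{B,s}$, hence zero.
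\end{proof}

{\it Definability}.

\begin{proof}[Proof of Lemma~\ref{lem:def}]
Let $B$ be a polydisc around $s$ and $B_0\subset B$ a smaller closed polydisc. By Theorem~\ref{thm:NL}~i) and Proposition~\ref{prop:const}, a simple class in $Z$ with the given local monodromies lies in $\Sigma$ if and only if it underlies a $\C\PV$ on $X_t$ for all $t\in B_0$.

Let $R$ be the affine variety of matrix representations whose local monodromies have the same characteristic polynomials as those of $\rho_0$. The projectors onto the $V_a$ and the operator $N$ are fixed polynomials in the local monodromy. So the $\sE^a$ form holomorphic bundles on $\overline X_B\times R$, and we obtain flag spaces which are proper over $B\times R$. Finitely many of them suffice by Lemma~\ref{lem:types}.

In a basis which is orthonormal for the Hodge metric on $C$ at the base point, a member of $\Sigma$ lies in a fixed compact semialgebraic set $R_0\subset R$, by Theorem~\ref{thm:classical}~ii). Over $B_0\times R_0$ the flag spaces are compact, so they and their universal sheaves are definable in $\R_{\rm an}$. On a fundamental domain, the passage from frames of $\sE^a$ to the flat frame involves only restricted analytic functions and the functions $z^{a+N}$ on sectors, with $a$ real. It is therefore definable in $\R_{\rm an,exp}$.

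Consider the condition that a flag consist of subbundles and satisfy the Hodge--Riemann relations at every point, for some invariant hermitian form. This is a first order condition, and the Hodge metric is a semialgebraic function of the filtration and the form. The lemma follows by quantifying over $t\in B_0$ and applying definable choice.
\end{proof}

\end{document}
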